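\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\subgrp}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\zero}{\ol{0}}
\newcommand{\one}{\ol{1}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gar}{\G_{a(r)}}
\newcommand{\GLmn}{GL_{m|n}}
\newcommand{\GLmnr}{GL_{m|n(r)}}
\newcommand{\Mrfeta}{\M_{r;f,\eta}}
\newcommand{\Vrfeta}{V_{r;f,\eta}}

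\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An injective resolution and the cohomology of $GL_{m|n(r)}$]{An explicit injective resolution and the cohomological spectrum of $GL_{m|n(r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Drupieski and Kujawa that the cohomological spectrum of the Frobenius kernel $\GLmnr$ maps finitely onto a scheme of commuting supermatrices. We write down an injective resolution of the trivial module in which the required cohomology classes are $p^r$-th powers of coordinate functions. The proof uses no functor cohomology, and it establishes finite generation instead of quoting it. A brief additional argument shows that the morphism is a homeomorphism.
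\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $k$ be a field of characteristic $p \geq 3$. A theme of modular representation theory, going back to Quillen \cite{Quillen}, is that the spectrum of a cohomology ring can be described by homomorphisms out of a few small groups. For infinitesimal group schemes the small groups are the Frobenius kernels $\Gar$. Friedlander and Suslin \cite{FS} used strict polynomial functors to construct classes over which the cohomology of $GL_{m(r)}$ is finite. Suslin, Friedlander, and Bendel restricted those classes to $\Gar$ and obtained a finite surjection from the spectrum onto the scheme of $r$-tuples of commuting $p$-nilpotent matrices \cite{SFB1}. They then proved that it is a homeomorphism \cite{SFB2}.

\subsection{The graded setting}

Fix $m,n \geq 0$ and $r \geq 1$, and let $G = \GLmnr$ be the $r$-th Frobenius kernel of the general linear supergroup. Set
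\[
H(G,k) = \bigoplus_{\ell \geq 0} \opH^\ell(G,k)_{\ol{\ell}} \quad \text{and} \quad \abs{G} = \Spec H(G,k).
\]
The ring $H(G,k)$ is commutative in the ordinary sense, and it agrees with $\Hbul(G,k)$ modulo nilpotents. Let $V_r$ be the affine scheme whose points over an ordinary commutative $k$-algebra $A$ are the tuples $(\alpha_0,\ldots,\alpha_{r-1},\beta)$ of pairwise commuting matrices in $\Mat_{m|n}(A)$, with the $\alpha_i$ even and $\beta$ odd, such that
\[
\alpha_0^p = \cdots = \alpha_{r-2}^p = 0 \quad \text{and} \quad \alpha_{r-1}^p + \beta^2 = 0.
\]
Let $0 \neq f \in k[T]$ be a $p$-polynomial without linear term, and let $\eta \in k$. The equation $f(\alpha_{r-1}) + \eta\alpha_0 = 0$ cuts out a closed subscheme $\Vrfeta \subseteq V_r$, which parametrizes homomorphisms to $G$ from the multiparameter supergroup $\Mrfeta$ of \cite{DK}. Restriction in cohomology gives a morphism $\Psi_{r;f,\eta}: \Vrfeta \to \abs{G}$.

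Drupieski and Kujawa \cite{DK} constructed a finite morphism $\Phi: \abs{G} \to V_r$ and proved it surjective by identifying each $\Phi \circ \Psi_{r;f,\eta}$ with a Frobenius morphism. Their proof starts from Drupieski's calculation of extensions between strict polynomial superfunctors and his finite generation theorem \cite{Drupieski}, together with relations found up to sign in \cite{DK-support}. It then develops base change for superfunctors, determines a coproduct on their extension algebra, and evaluates characteristic classes on each $\Mrfeta$ by means of May spectral sequences and the calculations of \cite{SFB1}. Some of the relations were later rederived in \cite{DK-Troesch}, but we know of no other proof of the theorem.

\subsection{Main results}

The morphisms $\Psi_{r;f,\eta}$ are the restrictions of a single morphism $\Psi: V_r \to \abs{G}$, whose comorphism $\psi: H(G,k) \to k[V_r]$ is defined in Section \ref{subsec:psi}. Let $F^r$ denote the $r$-th Frobenius morphism of $V_r$, and also the $k$-algebra endomorphism of $k[V_r]$ that raises each matrix entry to the $p^r$-th power.

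\begin{theorem} \label{thm:main}
There is a $k$-algebra homomorphism $\phi: k[V_r] \to H(G,k)$, sending the entries of $\alpha_i$ to classes of degree $2p^i$ and the entries of $\beta$ to classes of degree $p^r$, such that:
\begin{enumerate}
\item $\Hbul(G,k)$ is a finite $k[V_r]$-module via $\phi$, and
\item $\psi \circ \phi = F^r$.
\end{enumerate}
\end{theorem}

The main results of Drupieski and Kujawa \cite[Theorem 6.2.3, Corollaries 6.2.4 and 6.2.5]{DK} follow at once.

\begin{corollary} \label{cor:main}
The morphism $\Phi: \abs{G} \to V_r$ induced by $\phi$ is finite and surjective, and $\ker(\phi)$ is nilpotent. The composite $\Theta_{r;f,\eta} = \Phi \circ \Psi_{r;f,\eta}$ is the inclusion $\Vrfeta \subseteq V_r$ followed by $F^r$. If $k$ is algebraically closed, then
\[
V_r(k) = \bigcup_{f,\eta} \Vrfeta(k) = \bigcup_{f,\eta} \im \Theta_{r;f,\eta}(k),
\]
and it is enough to take $\eta = 0$.
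\end{corollary}

Here is the idea of the proof. Let $\P$ be the Hopf superalgebra whose representations are parametrized by $V_r$, and think of it as the group algebra of a formal supergroup. Consider \emph{all} maps from this supergroup to $\GLmn$ that send the identity into $G$, whether or not they are homomorphisms. The algebra $B$ of functions on this space carries commuting actions of $G$ and $\P$. It is injective over $G$, and two of the generators of $\P$ turn it into a resolution of $k$. The differential is linear over $p^r$-th powers, which supplies both the cohomology classes and the finiteness. The fixed points of $\P$ on $\Spec B^G$ are the homomorphisms, and $\psi$ is evaluation at these fixed points. Part (2) of the theorem then says only that the value of $b^{p^r}$ is the $p^r$-th power of the value of $b$.

The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main} are complete at the end of Section \ref{sec:applications}. Their main outside ingredients are the exactness of Koszul complexes and the Hilbert basis theorem. Section \ref{sec:complements} is not needed for them. There we explain why $\phi$ is the homomorphism used in \cite{DK}, and we answer a question raised in \cite[\S1.5]{DK}.

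\begin{theorem} \label{thm:homeo}
The kernel of $\psi$ is nilpotent. Hence $\Phi$ and $\Psi$ are universal homeomorphisms.
\end{theorem}

\subsection{Related work}

The Hopf superalgebra $\P$ comes from \cite{DK}. Its use as a single source for all the homomorphisms $\Mrfeta \to G$, and the use of matrix factorizations \cite{Eisenbud} in this subject, come from \cite{DK-schemes}. That paper proves that $\Psi$ is a homeomorphism for unipotent infinitesimal supergroups, using the detection theorem of \cite{BIKP}.

The idea of resolving Frobenius twists by $p$-complexes of symmetric powers is due to Troesch \cite{Troesch}; see also Touz\'e \cite{Touze}. Lemma \ref{lem:Troesch} is a form of Troesch's theorem in which the differential is taken from the action of $\Gar$, and its first case is the periodicity of symmetric powers familiar from \cite{AF}. We include a full proof. The superized Troesch complexes of \cite{DK-Troesch} have cohomology in positive degrees and must be spliced to give resolutions. Replacing the group algebra of $\Gar$ by $\P$ removes that extra cohomology. The passage to fixed points is modeled on localization in equivariant cohomology, as in \cite{Quillen}. We have not seen the resolution of Proposition \ref{prop:resolution}, or this use of it, elsewhere.

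\section{Conventions and definitions}

\subsection{General conventions}

Set $q = p^r$ and $h = p^{r-1}$, so that $0 < 2h < q$. Unadorned tensor products are over $k$ and follow the usual sign rule. We write $\Pi$ for the parity shift and $S(W)$ for the free commutative superalgebra on a superspace $W$. The word ``graded'' refers to an $\N$-grading, which is kept separate from the parity. In a commutative superalgebra, $b \mapsto b^p$ is a ring homomorphism that kills the odd elements.

A matrix over a commutative superalgebra $Q$ is an element of $Q \otimes \Mat_{m|n}(k)$, and its entries are the coefficients of the matrix units $e_{ij}$. Thus
\[ \textstyle
k[G] = k[x_{ij}]/\subgrp{x_{ij}^q}, \quad \text{with generic element} \quad g = 1 + \sum x_{ij} \otimes e_{ij},
\]
where $x_{ij}$ has the parity of $e_{ij}$. The group algebra $kG$ is dual to $k[G]$. It acts on $k[G]$ on the left by right translations, and on the right by left translations. As a right module, $k[G]$ is injective.

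For an augmented superalgebra $D$ we compute $\Ext_D^\bullet(k,k)$ with right modules, and we multiply classes by composing cochain maps. Set $H(D,k) = \bigoplus_\ell \Ext_D^\ell(k,k)_{\ol{\ell}}$. Our resolutions have odd differentials, so $H(D,k)$ consists of the classes of even cocycles. The other usual sign conventions give rings that are naturally isomorphic to $H(D,k)$ by a sign in each degree, and this does not affect the theorems.

\subsection{The Hopf superalgebra \texorpdfstring{$\P$}{P}}

Let
\[
\P = k[u_0,\ldots,u_{r-1},v]/\subgrp{u_0^p,\ldots,u_{r-2}^p,\, u_{r-1}^p + v^2},
\]
where the variables commute in the ordinary sense, $u_i$ is even of degree $2p^i$, and $v$ is odd of degree $q$. Write $u = u_{r-1}$, and let $\P^+$ be the augmentation ideal. For $0 \leq i < q$ with base-$p$ digits $i_j$, set $\gamma_i = \prod_j u_j^{i_j}/i_j!$. The elements $v^j\gamma_i$, for $j \geq 0$ and $0 \leq i < q$, form a basis of $\P$, and $D_r = \P/\subgrp{v}$ is the group algebra of $\Gar$. The formulas
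\[ \textstyle
\Delta(\gamma_i) = \sum_{j=0}^i \gamma_j \otimes \gamma_{i-j}, \qquad \Delta(v) = v \otimes 1 + 1 \otimes v
\]
make $\P$ a cocommutative Hopf superalgebra. Indeed, $\P_{\zero}$ agrees with $D_r$ in degrees less than $2q$, and the formulas make each $u_i^p$ and $v^2$ primitive.

A \emph{$\P$-algebra} is a commutative superalgebra $Q$ with a $\P$-supermodule structure for which the unit and the product are $\P$-linear. Thus $v$ is an odd derivation, and $\sum \gamma_i t^i: Q \to Q[t]/\subgrp{t^q}$ is multiplicative. Taking $p$-th powers gives
\begin{equation} \label{eq:powers}
v(b^p) = u_0(b^p) = 0, \qquad u_i(b^p) = (u_{i-1}b)^p \quad (1 \leq i < r).
\end{equation}
Hence \emph{every $q$-th power is $\P$-invariant}, and multiplication by it commutes with $\P$. The free $\P$-algebra on a superspace $W$ is $S(\P \otimes W)$. We grade it by placing $W$ in degree $0$.

\subsection{Two complexes}

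Let $R = k[u,v]/\subgrp{u^p+v^2}$, a subalgebra of $\P$. The matrix $\delta = \left(\begin{smallmatrix} v & u \\ u^{p-1} & -v \end{smallmatrix}\right)$ has square $u^p+v^2$ over $k[u,v]$, and it gives the standard periodic free resolution \cite{Eisenbud}
\[
\cdots \xrightarrow{\ \delta\ } R^2 \xrightarrow{\ \delta\ } R^2 \xrightarrow{(v,u)} R \longrightarrow k \longrightarrow 0.
\]
So for an $R$-supermodule $M$, the groups $\Ext_R^\bullet(k,M)$ are computed by the complex $K(M)$ with $K^0(M) = M$, with $K^\ell(M) = M \oplus \Pi M$ for $\ell \geq 1$, and with odd differential
\[
d(a,a') = (va + u^{p-1}a',\ ua - va').
\]
In degree $0$ we take $a' = 0$. The complex $K(k)$ has zero differential, and the evident shift $K^\ell \to K^{\ell+1}$ is a cochain map. Hence $H(R,k) = k[y]$, where $y^\ell$ is represented by $(1,0) \in K^\ell(k)$.

If $M$ is graded, then $K(M)$ has a natural direct summand $C(M)$ with
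\[
C^\ell(M) = M_{\ell q} \oplus \Pi M_{(\ell-1)q + 2h}.
\]
The functor $C$ is exact. Since $0 < 2h < q$, the total space of $C(M)$ is the sum of \emph{all} the components of $M$ whose degrees are congruent to $0$ or $2h$ modulo $q$.

Suppose that $vM = 0$. Then $M$ is a module over $N = k[u]/\subgrp{u^p}$, and $C(M)$ is the direct sum of the complexes
\[
M_e \xrightarrow{\ u\ } M_{e+2h} \xrightarrow{u^{p-1}} M_{e+2q} \xrightarrow{\ u\ } \cdots \qquad (e = 0 \text{ and } e = q).
\]
Extending either one to the left would add only components of negative degree, which vanish. Therefore
\begin{equation} \label{eq:free}
\text{$C(M)$ is exact if $vM = 0$ and $M$ is free over $N$.}
\end{equation}

\subsection{The homomorphism \texorpdfstring{$\psi$}{psi}} \label{subsec:psi}

A point of $V_r(A)$ is the same as a superalgebra homomorphism $\rho: \P \to A \otimes \Mat_{m|n}(k)$, via $\rho(u_i) = \alpha_i$ and $\rho(v) = \beta$. The rule
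\begin{equation} \label{eq:righttranslation}
\gamma \cdot g = g\,\rho(\gamma) \qquad (\gamma \in \P),
\end{equation}
in which $\P$ acts $A$-linearly on the entries of $g$, makes $A[x_{ij}]$ a $\P$-algebra. Because the $x_{ij}^q$ are invariant, the action passes to $A \otimes k[G]$. It commutes with left translations, so it is the action of a superalgebra homomorphism $\P \to A \otimes kG$, which we again call $\rho$. Restricting along $R \subseteq \P$ gives
\[
\rho^*: H(G,k) \longrightarrow A \otimes H(R,k) = A[y].
\]
We define $\psi: H(G,k) \to k[V_r]$ by taking $\rho$ to be the universal point, over $A = k[V_r]$, and setting $y = 1$.

\begin{remark} \label{rem:dictionary}
We check that $\Psi$ restricts on $\Vrfeta$ to the morphism $\Psi_{r;f,\eta}$ defined in \cite[\S6.2]{DK}. By definition $k\Mrfeta = \P/\subgrp{f(u) + \eta u_0}$, and on $\Vrfeta$ the map $\rho$ factors through this algebra. The comorphism of $\Psi_{r;f,\eta}$ is restriction to $\Mrfeta$ followed by a character $\varepsilon$. So we must see that, on $H(\Mrfeta,k)$, this character is restriction to $R$ followed by $y \mapsto 1$.

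For $\eta = 0$, the character $\varepsilon$ sends the generators $y$ and $x_r$ to $1$, and the remaining generators $x_i$ ($i < r$), $\lambda_i\lambda_j$, and $w_s$ ($s \geq 2$) to $0$. All are inflated from a graded quotient $\P/\subgrp{u^{p^s}}$. The remaining generators have cohomological degree $2$ and internal degree different from that of $y^2$, which is $2q$, so they restrict to $0$. The class $y$ is dual to $v$ and restricts to $y$. Finally, the cocycle defining $x_r - y^2$ restricts to the coboundary of the functional dual to $u^p = -v^2$.

For $\eta \neq 0$ and $r \geq 2$, the character is transported along an algebra isomorphism $k\Mrfeta \cong k\M_{r-1;f^p,0}$ that respects $u$ and $v$, so the same check applies. For $\eta \neq 0$ and $r = 1$, the only generator is $y$.
\end{remark}

The objects $G$, $V_r$, and $\psi$ are defined over $\F_p$, and Theorems \ref{thm:main} and \ref{thm:homeo} persist under extension of scalars. \emph{In proving them we therefore assume that $k = \F_p$.} Then $F^r(b) = b^q$.

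\section{An injective resolution of the trivial module}

\subsection{Removing the odd variables}

\begin{lemma} \label{lem:Koszul}
Let $Q$ be a graded $\P$-algebra. Suppose that $Q$ is freely generated, as a commutative superalgebra, by odd elements $\xi_s$, the elements $v\xi_s$, and some further even elements, all homogeneous and finitely many in each degree. Then the ideal $I = \subgrp{\xi_s, v\xi_s}$ is $\P$-stable and contains $vQ$, and $C(Q) \to C(Q/I)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The ideal $\fn = \subgrp{\xi_s}$ is generated by $Q_{\one}$. By the Leibniz rule, $I$ is generated by $Q_{\one} + vQ_{\one}$, which is a $\P$-submodule containing $vQ$. This proves the first two claims.

It remains to show that $C(I)$ is exact. Filter by the powers of $\fn$, that is, by the number of factors $\xi_s$. The operator $u$ preserves this filtration, since the $\gamma_i$ preserve $Q_{\one}$. The derivation $v$ sends the even generators into $\fn$, so it lowers the filtration by at most one, and its leading term is the Koszul differential
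\[ \textstyle
\kappa = \sum_s (v\xi_s)\, \partial/\partial\xi_s.
\]
Hence the leading term of $d$ is $(a,a') \mapsto (\kappa a, -\kappa a')$. Now $\kappa$ is exact on $I$ and has degree $q$, so it is exact on each residue class of degrees modulo $q$. The leading term of $d$ is therefore exact on $C(I)$. The filtration is finite on each $C^\ell(I)$, so $d$ is exact as well.
\end{proof}

\subsection{Symmetric powers}

For a finite-dimensional purely even space $U$, let $T_r(U) = S(D_r \otimes U)$. Let $O_r(U) \subseteq T_r(U)$ be the subalgebra generated by the $p^r$-th powers of the elements of $U = 1 \otimes U$.

\begin{lemma} \label{lem:Troesch}
The quotient module $T_r(U)/O_r(U)$ is free over $N = k[u]/\subgrp{u^p}$.
\end{lemma}

\begin{proof}
First let $r = 1$. Then $N = D_1$ is a Hopf algebra, so the tensor product of a free module with any module is free. We may therefore assume that $U$ is spanned by one vector $x$. Write $S^j = S^j(N \otimes U)$ and $\Lambda^j = \Lambda^j(N \otimes U)$. For $0 < j < p$ these are summands of $N^{\otimes j}$, hence free, and $\Lambda^p \cong k$. For $j \geq p$ the Koszul complex
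\[
0 \to S^{j-p} \to \Lambda^{p-1} \otimes S^{j-p+1} \to \cdots \to \Lambda^1 \otimes S^{j-1} \to S^j \to 0
\]
is exact, and its $p-1$ middle terms are free. Every $N$-module is its own second syzygy up to free summands, and $p-1$ is even. So $S^j$ and $S^{j-p}$ agree up to free summands. Thus $S^j$ is free if $p \nmid j$, and is the sum of $k$ and a free module if $p \mid j$. In the latter case $x^j$ is killed by $u$, and it is not in $uS^j$ because it has degree $0$. Hence it spans a direct summand, and $S^j/kx^j$ is free.

Now let $r > 1$. Write $D_r = N \otimes D_{r-1}$, where $D_{r-1}$ is the Hopf subalgebra generated by $u_0,\ldots,u_{r-2}$, and set $U' = D_{r-1} \otimes U$. Then $T_r(U) = S(N \otimes U')$ contains $T_{r-1}(U) = S(U')$. Let $T'$ be the set of $p$-th powers of elements of $T_{r-1}(U)$. By \eqref{eq:powers}, the bijection $b \mapsto b^p$ from $T_{r-1}(U)$ to $T'$ carries the action of $u_{r-2}$ to that of $u$. So $T'/O_r(U)$ is free by induction, and it suffices to treat $T_r(U)/T'$.

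Give $u^j \otimes U'$ weight $j$. Since $\Delta(u) - u \otimes 1 - 1 \otimes u$ lies in $D_{r-1} \otimes D_{r-1}$, the element $u$ acts on $T_r(U)$ as $\partial + \partial'$, where $\partial'$ preserves weights and $\partial$ is the derivation that extends multiplication by $u$ on $N \otimes U'$. The derivation $\partial$ raises weights by one. By the case $r=1$, applied to $U'$, the quotient $T_r(U)/T'$ is free for $\partial$. Let $E$ be its part of a given polynomial degree, which is finite-dimensional. The operator $u^{p-1}$ on $E$ has leading term $\partial^{p-1}$, so its rank is at least that of $\partial^{p-1}$, namely $(\dim E)/p$. This forces $E$ to be free for $u$.
\end{proof}

\begin{proposition} \label{prop:acyclic}
Let $W$ be a finite-dimensional superspace, and let $O = O_r(W_{\zero})$, placed in cohomological degree $0$. Then $O \to C(S(\P \otimes W))$ is a quasi-isomorphism.
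\end{proposition}

\begin{proof}
The algebra $S(\P \otimes W)$ is free on the elements $v^j\gamma_i \otimes w$, with $w$ in a homogeneous basis of $W$. Take the odd ones as the $\xi_s$ in Lemma \ref{lem:Koszul}. The $v\xi_s$ are then the even ones with $j \geq 1$, and the quotient by $I$ is $T_r(W_{\zero})$. By Lemma \ref{lem:Troesch} and \eqref{eq:free}, the inclusion $O = C(O) \to C(T_r(W_{\zero}))$ is a quasi-isomorphism.
\end{proof}

\subsection{The resolution}

Now let $W$ be the span of the $x_{ij}$, and set
\[
B = S(\P \otimes W)/\subgrp{x_{ij}^q}.
\]
This is a graded $\P$-algebra with $B_0 = k[G]$. Any superalgebra homomorphism from $k[G]$ to a $\P$-algebra extends uniquely to a $\P$-algebra homomorphism on $B$. In particular, the coproduct of $k[G]$ extends to a coaction $B \to k[G] \otimes B$, where $\P$ acts on the second factor. This makes $B$ a right $kG$-module, and the action preserves degrees and commutes with $\P$. The coaction multiplies each matrix $\gamma \cdot g$ on the left by the generic element of $G$. Hence the entries of
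\[
\omega(\gamma) = g^{-1}(\gamma \cdot g) \qquad (\gamma \in \P)
\]
are $G$-invariant. They have the same degree as $\gamma$.

Let $\gamma$ run through the basis elements $v^j\gamma_i \neq 1$ of $\P^+$. Then $B$ is freely generated over $k[G]$ by the entries of the matrices $\gamma \cdot g$. Since $g$ is invertible, it is also freely generated by the entries of the $\omega(\gamma)$. Therefore
\[
B = J \otimes k[G],
\]
where $J = B^G$ is the free commutative superalgebra on the entries of these $\omega(\gamma)$. It is a $\P$-subalgebra of $B$. Applying $\gamma' \in \P$ to the equation $\gamma \cdot g = g\,\omega(\gamma)$ gives, in Sweedler's notation,
\begin{equation} \label{eq:cocycle}
\omega(\gamma'\gamma) = \sum \omega(\gamma'_{(1)}) \, \big(\gamma'_{(2)} \cdot \omega(\gamma)\big).
\end{equation}

\begin{proposition} \label{prop:resolution}
The complex $C(B)$ is an injective resolution of the right $kG$-module $k$. Consequently, $\Hbul(G,k)$ is the cohomology of $C(J)$.
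\end{proposition}

\begin{proof}
Each $B_e = J_e \otimes k[G]$ is injective. The map $O \to C(S(\P \otimes W))$ of Proposition \ref{prop:acyclic} is a quasi-isomorphism between complexes of free modules over the polynomial ring $O$. Since $k$ has a finite free resolution over $O$, the map remains a quasi-isomorphism after applying $- \otimes_O k$. The result is the map $k \to C(B)$.
\end{proof}

\section{Geometric applications} \label{sec:applications}

\subsection{The homomorphism \texorpdfstring{$\phi$}{phi}}

Let $b \in J_e$. The element $b^q$ is even and is invariant under both $G$ and $\P$. Multiplication by $b^q$ is therefore a $kG$-linear cochain endomorphism of $C(B)$ of degree $e$, and it sends $1$ to the cocycle $(b^q,0) \in C^e(J)$. Since classes multiply by composition, we get a homomorphism of graded rings
\[
\varphi: J \longrightarrow H(G,k), \qquad \varphi(b) = [(b^q,0)].
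\]
Moreover, $\varphi(b)$ acts on the cohomology of $C(J)$ as multiplication by $b^q$.

Let $\ff$ be the ideal of $J$ generated by $J_{\one}$ and $\P^+ \cdot J$.

\begin{proposition} \label{prop:relations}
The homomorphism $\varphi$ vanishes on $\ff$.
\end{proposition}

\begin{proof}
It kills the odd elements. Let $b \in J_e$ and $\gamma \in \P^+$ be homogeneous in both degree and parity. Let $W'$ be spanned by one vector $w$ of the same parity as $b$. The cocycle $((\gamma \otimes w)^q,0)$ in $C(S(\P \otimes W'))$ has positive cohomological degree, so it is a coboundary by Proposition \ref{prop:acyclic}. The differential preserves polynomial degree, so it is already a coboundary in $C(S^q(\P \otimes W'))$. The $\P$-algebra homomorphism $S(\P \otimes W') \to J$ with $w \mapsto b$ raises degrees by $eq$ on $S^q$. It therefore induces a cochain map $C(S^q(\P \otimes W')) \to C(J)$ of degree $e$, and this map sends our coboundary to $((\gamma \cdot b)^q,0)$.
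\end{proof}

Modulo $\ff$, equation \eqref{eq:cocycle} reads $\omega(\gamma'\gamma) = \omega(\gamma')\omega(\gamma)$. So $\omega$ is a point of $V_r$ over the purely even algebra $J/\ff$. The corresponding homomorphism
\begin{equation} \label{eq:fixed}
k[V_r] \longrightarrow J/\ff, \qquad \alpha_i \mapsto \omega(u_i), \quad \beta \mapsto \omega(v),
\end{equation}
is surjective, because the entries of the $\omega(\gamma)$ generate $J$. We define $\phi$ to be \eqref{eq:fixed} followed by $\varphi$. It has the degrees required in Theorem \ref{thm:main}, and it has the same image as $\varphi$.

\subsection{Finiteness} \label{subsec:finite}

\begin{proposition} \label{prop:finite}
The ring $\Hbul(G,k)$ is a finite module over the image of $\phi$.
\end{proposition}

\begin{proof}
By \eqref{eq:cocycle} we have
\[
v \cdot \omega(\gamma) = \omega(v\gamma) - \omega(v)\omega(\gamma).
\]
Let $\xi$ be an odd entry of $\omega(\gamma)$, where $\gamma = v^j\gamma_i \neq 1$. Then $v\xi$ is the corresponding even entry of $\omega(v\gamma)$, plus a polynomial in generators of lower degree. After this triangular change of variables, $J$ satisfies the hypothesis of Lemma \ref{lem:Koszul}. The only basis elements of $\P^+$ not of the form $v\gamma$ are $\gamma_1,\ldots,\gamma_{q-1}$ and $v$. So $\ol{J} = J/I$ is the polynomial ring on the even entries of
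\[
\omega(\gamma_1), \ldots, \omega(\gamma_{q-1}), \omega(v),
\]
which are finite in number. It is thus a finite module over its noetherian subring $Z$ of $q$-th powers.

Now $C(\ol{J})$ is a $Z$-submodule of $\ol{J} \oplus \Pi\ol{J}$, and its differential is $Z$-linear. Its cohomology is therefore finite over $Z$. The quasi-isomorphism $C(J) \to C(\ol{J})$ commutes with multiplication by $q$-th powers, so $\Hbul(G,k)$ is finite over $\varphi(J)$.
\end{proof}

\subsection{The composite \texorpdfstring{$\psi \circ \phi$}{of psi and phi}}

Let $\rho$ be the universal point of $V_r$, over $A = k[V_r]$, and let $\P$ act on $A \otimes k[G]$ by \eqref{eq:righttranslation}. The inclusion of $k[G]$ extends to a $\P$-algebra homomorphism
\[
\pi: B \longrightarrow A \otimes k[G], \qquad \gamma \cdot g \mapsto g\,\rho(\gamma).
\]
It commutes with left translations and sends $\omega(\gamma)$ to $\rho(\gamma)$. So $\pi$ maps $J$ to $A$, which is purely even with trivial $\P$-action. It therefore kills $\ff$ and gives a left inverse to the surjection \eqref{eq:fixed}. We may thus identify $J/\ff$ with $k[V_r]$.

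\begin{proposition} \label{prop:evaluation}
If $(a,a') \in C^\ell(J)$ is an even cocycle, then $\psi([(a,a')]) = \pi(a)$.
\end{proposition}

\begin{proof}
The transpose of $\rho: R \to A \otimes kG$ is an $A$-linear map of $R$-bimodules $A \otimes k[G] \to \Hom_k(R,A)$. Composing it with $\pi$, we get a map of complexes of right $A \otimes R$-modules
\[
A \otimes C(B) \longrightarrow K(A \otimes k[G]) \longrightarrow K(\Hom_k(R,A)).
\]
The first complex is a resolution of $A$ by modules that are injective over $kG$. The last is a resolution of $A$ by modules that are injective over $R$, since $\Hom_k(R,A)$ is $R$-injective with invariants $A$. The composite lifts the identity of $A$, so on invariants it induces the restriction map $\rho^*$. On invariants it is the map $A \otimes C(J) \to K(A)$ given by $(a,a') \mapsto (\pi(a),\pi(a'))$. For an even cocycle, $a'$ is an odd element of $J$, so $\pi(a') = 0$ and $\rho^*([(a,a')]) = \pi(a)y^\ell$.
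\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:finite}. For $b \in J$ homogeneous, Proposition \ref{prop:evaluation} gives $\psi(\varphi(b)) = \pi(b^q) = \pi(b)^q$. Since $\pi$ identifies $J/\ff$ with $k[V_r]$, this is part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $k$ is arbitrary again. The morphism $\Phi$ is finite by part (1) of the theorem, and $\Phi \circ \Psi = F^r$ by part (2). Since $F^r$ is surjective and its comorphism has nilpotent kernel, the same holds for $\Phi$. Remark \ref{rem:dictionary} gives the description of $\Theta_{r;f,\eta}$. Given a point of $V_r(k)$, the matrices $\alpha_{r-1}^{p}, \alpha_{r-1}^{p^2}, \ldots$ are linearly dependent, so the point lies in some $V_{r;f,0}(k)$. If $k$ is algebraically closed, then $F^r$ is bijective on $V_r(k)$, and the last equality follows.
\end{proof}

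\section{Complements} \label{sec:complements}

\subsection{The kernel of \texorpdfstring{$\psi$}{psi}}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Take $k = \F_p$, and keep the notation $I$, $\ol{J}$, $Z$ of Section \ref{subsec:finite}. Let $\ol{\ff}$ be the image of $\ff$ in $\ol{J}$, and let $\fc = \{ b^q : b \in \ol{\ff} \}$, an ideal of $Z$. By Proposition \ref{prop:relations}, $\fc$ kills the cohomology of the finite $Z$-module $X = C(\ol{J})$. The Artin--Rees lemma gives an integer $s$ with
\[
\ker(d) \cap \fc^s X \subseteq \fc \ker(d) \subseteq \im(d).
\]
Choose $t$ with $\ol{\ff}{}^{\,t} \subseteq \fc^s \ol{J}$, and set $\fa = I + \ff^t$. Then $C(\ol{\ff}{}^{\,t}) \subseteq \fc^s X$, so the map
\begin{equation} \label{eq:injection}
\Hbul(G,k) = \Ext_{kG}^\bullet(k,C(B)) \longrightarrow \Ext_{kG}^\bullet(k,C(B/\fa B)) = \Hbul(C(J/\fa))
\end{equation}
is injective. It is linear for the action of $\Hbul(G,k)$ by precomposition.

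On each $\ol{\ff}{}^{\,i}/\ol{\ff}{}^{\,i+1}$, the algebra $\P$ acts $J$-linearly through $D_r$, whose augmentation ideal is nilpotent. So $J/\fa$ has a finite filtration by graded $\P$-stable ideals whose layers are killed by $\ff$ and by $\P^+$. Let $L$ be a layer. It is a module over $A = J/\ff$, and $\P$ acts on the corresponding layer $L \otimes k[G]$ of $B/\fa B$ through the universal point $\rho$, because $\gamma \cdot g = g\,\omega(\gamma)$. As in Proposition \ref{prop:evaluation}, the transpose of $\rho$ gives a cochain map $K(L \otimes k[G]) \to K(\Hom_k(R,L))$. On invariants it is the identity of $K(L)$. Thus restriction along $\rho$, followed by this map, is an isomorphism
\[
\Ext_{A \otimes kG}^\bullet(A, K(L \otimes k[G])) \longrightarrow \Ext_{A \otimes R}^\bullet(A,L),
\]
and it carries the action of $z \in H(G,k)$ to the action of $\rho^*(z)$.

By Proposition \ref{prop:evaluation}, $\psi$ multiplies degrees by $q$, so its kernel is homogeneous. If $z \in \ker(\psi)$ has degree $\ell$, then $\rho^*(z) = \psi(z)y^\ell = 0$. So $z$ kills the source of the isomorphism, and hence its direct summand $\Ext_{kG}^\bullet(k,C(L \otimes k[G]))$. If there are $c$ layers, the long exact sequences show that $\ker(\psi)^c$ kills the target of \eqref{eq:injection}. By injectivity, $\ker(\psi)^c = 0$.

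The image of $\psi$ contains all $q$-th powers by Theorem \ref{thm:main}, so $\Psi$ is a universal homeomorphism. Since $\Phi \circ \Psi = F^r$, so is $\Phi$.
\end{proof}

\subsection{Comparison with characteristic classes}

The homomorphism $\ol{\phi}$ of \cite[\S6.1]{DK} is built from classes in the groups $\Ext^\ell(\boldsymbol{I}_a^{(r)},\boldsymbol{I}_b^{(r)})$ between the even and odd Frobenius twist superfunctors. There is one class for each block of each $\alpha_i$ and of $\beta$. We explain why $\ol{\phi}$ is our $\phi$. For this we quote Drupieski's theorem that each of these groups has dimension at most one \cite[Corollary 4.6.5]{Drupieski}.

By Proposition \ref{prop:acyclic}, $W \mapsto C(S^q(\P \otimes W))$ is a resolution of $\boldsymbol{I}_0^{(r)}$ by strict polynomial superfunctors. For $\gamma = u_i$ or $\gamma = v$, the cocycle $w^{(r)} \mapsto (\gamma \otimes w)^q$ defines a class in one of the groups above. Now take $W$ to be the span of the entries in the $j$-th column of $g$. This is the dual of the natural module, or its parity shift. The inclusion $W \subseteq B$ extends to a cochain map $C(S^q(\P \otimes W)) \to C(B)$. Since $g_{ij}^q = \delta_{ij}$, this map lifts the $j$-th coordinate on $W_{\zero}^{(r)}$, and it sends $(\gamma \otimes g_{ij})^q$ to $\omega(\gamma)_{ij}^q$.

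So on each block, $\phi$ is the restriction to $G$ of a functor cohomology class, up to duality and conjugation by $\Pi$. The class is nonzero because $\psi \circ \phi = F^r$. Hence on each block $\ol{\phi}$ is a multiple of $\phi$, by a scalar independent of $m$ and $n$. Take $m,n \geq 2$ and an off-diagonal matrix unit $e_{ij}$ in the block, and consider the point of $V_r$ whose only nonzero coordinate is a $1$ in that position. Restricted to the root subgroup of $e_{ij}$, the normalization in \cite[Convention 4.1.1]{DK} says that the image of this coordinate under $\psi \circ \ol{\phi}$ has value $1$ at the point. The same is true for $\psi \circ \phi$, so the scalar is $1$.

\begin{thebibliography}{99}

\bibitem{AF}
G.~Almkvist and R.~Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math., vol.~641, Springer, 1978, pp.~1--111.

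\bibitem{BIKP}
D.~Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Detecting nilpotence and projectivity over finite unipotent supergroup schemes}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem{Drupieski}
C.~M. Drupieski, \emph{Cohomological finite-generation for finite supergroup schemes}, Adv. Math. \textbf{288} (2016), 1360--1432; corrigendum, Adv. Math. \textbf{311} (2017). arXiv:1408.5764.

\bibitem{DK}
C.~M. Drupieski and J.~R. Kujawa, \emph{Graded analogues of one-parameter subgroups and applications to the cohomology of $GL_{m|n(r)}$}, Adv. Math. \textbf{348} (2019). arXiv:1703.10237.

\bibitem{DK-support}
C.~M. Drupieski and J.~R. Kujawa, \emph{On support varieties for Lie superalgebras and finite supergroup schemes}, J. Algebra \textbf{525} (2019). arXiv:1601.04565.

\bibitem{DK-schemes}
C.~M. Drupieski and J.~R. Kujawa, \emph{Support schemes for infinitesimal unipotent supergroups}, Adv. Math. \textbf{384} (2021). arXiv:1811.04840.

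\bibitem{DK-Troesch}
C.~M. Drupieski and J.~R. Kujawa, \emph{Superized Troesch complexes and cohomology for strict polynomial superfunctors}, J. Pure Appl. Algebra \textbf{226} (2022), 107136. arXiv:2112.08476.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{FS}
E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) \textbf{94} (1971), 549--602.

\bibitem{SFB1}
A.~Suslin, E.~M. Friedlander, and C.~P. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. \textbf{10} (1997), 693--728.

\bibitem{SFB2}
A.~Suslin, E.~M. Friedlander, and C.~P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

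\bibitem{Touze}
A.~Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 53--99.

\bibitem{Troesch}
A.~Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 1587--1634.

\end{thebibliography}

\end{document}
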